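\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{{\bf h}}
\newcommand{\X}{{\bf X}}
\newcommand{\f}{{\bf f}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\w}{{\bf w}}
\newcommand{\I}{{\bf I}}

\begin{document}
\title{The Capacity Region of Massive MIMO Multicasting with Many Users in Noncooperative Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ergodic capacity of a Rayleigh block-fading network in which noncooperating base stations (BSs), each with $M$ antennas, multicast to a fixed number of user groups. Let $\rho_k$ be the signal-to-noise ratio (SNR) of the serving link of user $k$, and let $\gamma_k$ be the SNR that its group rate would require on a Gaussian channel. We prove that every reliable code satisfies $\sum_k[(\sqrt{\gamma_k/\rho_k}-1)^+]^2\le M$ in each cell. For bounded SNRs and rates, this region is achievable up to a vanishing gap when $M$ is large and the number of users $K$ is small relative to the coherence time $T$, whatever the ratio $K/M$. Only uplink pilots and local processing are needed. Thus intercell interference costs no rate, and every group can use the entire power it receives as useful signal. We then show that, in any code, perfect channel knowledge at the BSs can appreciably help only $O(M+T)$ users when each user knows just its own channels. For groups much larger than $M+T$, the capacity region therefore collapses to that of BSs with no channel knowledge. The order $M+T$ is optimal.
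\end{abstract}

\begin{IEEEkeywords}
Physical layer multicasting, massive MIMO, capacity region, compound broadcast channel, interference alignment.
\end{IEEEkeywords}

\section{Introduction}
A live video stream or a software update may be requested by far more users than a base station (BS) has antennas. When several such streams share a band, no beamformer can steer one stream away from the audiences of the others. The basic questions are what rates the network can then support, and how much channel state information (CSI) at the BSs is worth.

Multicast beamforming was studied for one group in \cite{SDL} and for several groups in \cite{KSL}. Xiang, Tao and Wang \cite{XTW} brought it to the noncooperative massive MIMO setting of \cite{Marzetta}. For a fixed number of users and $M\to\infty$ antennas, they found the optimal beamformer in closed form and showed how to learn it from one composite pilot per cell. Later work gave achievable rates for linear precoders at finite $M$ \cite{Sadeghi}, the structure of optimal multigroup beamformers \cite{DongWang}, and the degrees of freedom (DoF) of rate splitting in overloaded systems \cite{Joudeh}. These results concern particular classes of schemes.

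Less is known about capacity. Scaling laws were obtained for one group in \cite{JindalLuo} and for several groups in \cite{AlNaffouri}. Even one cell with two groups is a compound broadcast channel, whose capacity region is unknown. Weingarten, Shamai and Kramer \cite{WSK} conjectured that its DoF fall to one as the groups grow. Gou, Jafar and Wang \cite{GJW} and Maddah-Ali \cite{Maddah} disproved this: $G$ groups of any finite size have $MG/(M+G-1)$ DoF or more. Those results send the signal-to-noise ratio (SNR) to infinity with the group sizes fixed. They do not determine what large groups can achieve at a given SNR.

This paper answers that question for block fading. There are three contributions.

First, we give a closed-form outer bound on the capacity region, valid for all numbers of antennas and users (Theorem \ref{th:outer}).

Second, we show that the bound is asymptotically the capacity region when $M$ is large and the number of users $K$ is small relative to the coherence time $T$ (Theorem \ref{th:inner}). The load $K/M$ is arbitrary. For example, in a cell with $K_i$ users at SNR $\rho$, all groups can simultaneously receive the rate
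\begin{equation}\label{eq:sym}
\log\Big(1+\rho\big(1+\sqrt{M/K_i}\big)^2\Big),
\end{equation}
and no larger common rate is possible. This value depends neither on the number of groups nor on the interfering cells.

Third, we prove that CSI at the BSs can appreciably help at most $O(M+T)$ users (Theorem \ref{th:collapse}). So a collapse of the kind expected in \cite{WSK} does occur at every fixed SNR. When $T\ge M$, it occurs at a group size of order $T$.

The scheme builds on ergodic interference alignment \cite{Nazer}, which waits for matching fading states. It also uses the alignment block of \cite{BIA}, in which desired channels vary while undesired ones stay fixed, and it signals by beam selection as in spatial modulation \cite{Mesleh}. The new step is to match the states so that one unmodulated beam arrives at each group as a different data sequence. The proof of Theorem \ref{th:collapse} follows Polyanskiy and Wu \cite{PW} in using Talagrand's inequality for a converse. Unlike the DoF bounds of \cite{LSW,DJ}, it allows the transmitter to know the channels exactly.

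Section II gives the model and Section III the outer bound. Section IV develops the scheme. Section V treats very large groups. Section VI evaluates some examples, and Section VII concludes.

{\sl Notations}: Logarithms are natural, $[n]=\{1,\dots,n\}$, and $x^+=\max\{x,0\}$, applied entrywise to vectors. A random scalar, vector or matrix is \emph{standard} if its entries are i.i.d.\ $\mathcal{CN}(0,1)$. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\bu\|_{L^2}=(\E\|\bu\|^2)^{1/2}$. Entropy and differential entropy are $\mathsf H$ and $\mathsf h$.

\section{System Model}
There are $N$ BSs with $M$ antennas each. A total of $K$ single-antenna users form $G$ groups, and each group is served by one BS. User $k$ belongs to group $g(k)$ and is served by BS $i(k)$. The set of users of BS $i$ is $\mathcal K_i$. At symbol $t\in[T]$ of block $b$, user $k$ receives
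\begin{equation}\label{eq:model}
y_k(b,t)=\sum_{i=1}^N\sqrt{\rho_{i,k}}\,\h_{i,k}(b)^H{\bf x}_i(b,t)+z_k(b,t).
\end{equation}
The vectors $\h_{i,k}(b)\in\C^M$ and the noises are standard and mutually independent. The SNRs $\rho_{i,k}$ are known to all. In every block the inputs must satisfy
\begin{equation}\label{eq:power}
\sum_{t=1}^T\|{\bf x}_i(b,t)\|^2\le T .
\end{equation}
This is the channel of \cite{XTW} with $\rho=p\beta/\sigma^2$, except that a cell may have several groups and a codeword may span many blocks.

The groups have independent uniform messages $W_g$. A BS knows only the messages of its own groups and may use private randomness. A rate vector ${\bf R}=(R_g)$ is achievable if every user can decode its message with vanishing error probability as the number of blocks grows. We consider three capacity regions, each the closure of a set of achievable vectors.
\begin{itemize}
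\item $\mathcal C_{\rm per}$: The BSs know all channels in advance. User $k$ knows its own channels $\{\h_{i,k}(b)\}_{i,b}$.
\item $\mathcal C_0$: The BSs know no channels. User $k$ knows its own channels.
\item $\mathcal C_{\rm pil}$: No node is given any channel. The first $\tau$ symbols of each block carry uplink pilots, where $\tau$ is a design parameter. BS $i$ observes $\sum_k\sqrt{\rho_{i,k}/B}\,\h_{i,k}(b)\bm\phi_k^T$ plus standard noise, with $\bm\phi_k\in\C^\tau$ and $\|\bm\phi_k\|^2\le\tau$. It uses only its own observations, causally. The constant $B\ge1$ is the ratio of BS power to pilot power.
\end{itemize}
A BS with perfect CSI can simulate pilots, so both $\mathcal C_0$ and $\mathcal C_{\rm pil}$ lie in $\mathcal C_{\rm per}$.

Two standard facts will be used. If $\bm\nu\sim\mathcal{CN}({\bf0},\delta\I_D)$ is independent of $(U,J,\bu)$, the maximum entropy property of the Gaussian gives
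\begin{equation}\label{eq:gauss}
I(U;\bu+\bm\nu\,|\,J)\le D\log\Big(1+\frac{\E\|\bu\|^2}{D\delta}\Big)\le\frac{\E\|\bu\|^2}{\delta}.
\end{equation}
Talagrand's inequality \cite{Talagrand} states that any complex random vector $\bu$ can be coupled with a standard vector $\tilde\bu$ so that
\begin{equation}\label{eq:tal}
\E\|\bu-\tilde\bu\|^2\le D_{\rm KL}\big(P_{\bu}\,\|\,\mathcal{CN}({\bf0},\I)\big).
\end{equation}

\section{An Outer Bound with Perfect CSI}
Let $\mathcal R$ be the set of nonnegative rate vectors such that
\begin{equation}\label{eq:region}
\sum_{k\in\mathcal K_i}\Bigg[\bigg(\sqrt{\frac{e^{R_{g(k)}}-1}{\rho_{i,k}}}-1\bigg)^{+}\Bigg]^2\le M,\qquad i\in[N].
\end{equation}
In words, each user gets unit amplitude gain for free, and the squares of the additional amplitudes share a budget of $M$.

\begin{lemma}\label{le:eig}
Let ${\bf H}$ be a standard $K\times M$ matrix with rows $\h_k^H$, and let $q_k\in[0,1)$. Then
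\[
\E\,\lambda_{\max}\Big(\sum_kq_k\h_k\h_k^H\Big)\le M+\sum_k\frac{q_k}{1-q_k}.
\]
In particular, $\E\|{\bf H}\|^2\le2(M+K)$.
\end{lemma}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\begin{theorem}\label{th:outer}
For all values of the parameters, $\mathcal C_{\rm per}\subseteq\mathcal R$.
\end{theorem}
\begin{IEEEproof}
Take a code from a reliable sequence and fix a cell $i$. For $k\in\mathcal K_i$, let $s_k$ be the time average of $\E|\h_{i,k}(b)^H{\bf x}_i(b,t)|^2$. Reveal to user $k$ all channels and the inputs of the other BSs. These are jointly independent of $W_{g(k)}$. Fano's inequality and \eqref{eq:gauss} give
\[
R_{g(k)}\le\log(1+\rho_{i,k}s_k)+o(1).
\]
By \eqref{eq:power} and Lemma \ref{le:eig}, $\sum_k\big(q_ks_k-q_k/(1-q_k)\big)\le M$. Choose $q_k=1-s_k^{-1/2}$ if $s_k>1$, and $q_k=0$ otherwise. This gives $\sum_k[(\sqrt{s_k}-1)^+]^2\le M$, and \eqref{eq:region} follows.
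\end{IEEEproof}

\emph{Remark 1}: Take one group per cell, fix $K$, and put $\rho_{i,k}=E_i\beta_k/(M\sigma^2)$ as in \cite{XTW}. As $M\to\infty$, \eqref{eq:region} becomes $e^R-1\le E_i/(\sigma^2\sum_k\beta_k^{-1})$. This is the limit in \cite[Theorem 3]{XTW}, so no code improves on their beamformer in that regime.

\section{A Capacity-Achieving Scheme with Estimated CSI}
\begin{theorem}\label{th:inner}
Fix $\epsilon>0$, $B\ge1$, $N$ and $G$. There is a constant $C$ with the following property. Suppose that
\[
M\ge C,\qquad K\le T/C,\qquad \rho_{i,k}\le B\ \text{ and }\ \rho_{i(k),k}\ge1/B\ \text{ for all }i,k.
\]
Then $({\bf R}-\epsilon)^+\in\mathcal C_{\rm pil}$ for every ${\bf R}\in\mathcal R\cap[0,B]^G$.
\end{theorem}

Together with Theorem \ref{th:outer}, this determines both $\mathcal C_{\rm pil}$ and $\mathcal C_{\rm per}$ to within $\epsilon$ on $[0,B]^G$, uniformly in the load and the path losses. The rest of this section proves the theorem.

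\subsection{Beamformer Design}
The first lemma produces many orthogonal beams with prescribed gains. The effective channels are nearly i.i.d.\ Gaussian, and this symmetry is what the matching will use.

\begin{lemma}\label{le:beam}
Given $A\ge1$, $d$ and $\eta>0$, the following holds for all large $M$ and every $K$. Let ${\bf H}$ be a standard $K\times M$ matrix, and let $a_k\in[0,A]$ satisfy $\sum_ka_k^2\le M$. From ${\bf H}$ and independent randomness one can compute orthonormal vectors $\bv_1,\dots,\bv_d$ and a standard $K\times d$ matrix $(\xi_{k,j})$ such that
\[
\big\|\h_k^H\bv_j-(1+a_k)\xi_{k,j}\big\|_{L^2}\le\eta\qquad\text{for all }k,j.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

The second lemma says that many superposed QPSK streams are as good as a Gaussian input. Let $\Gamma$ be the set of fourth roots of unity.

\begin{lemma}\label{le:qpsk}
Given $\epsilon$ and $B$, there are $r$ and $\eta_0>0$ with the following property. Let ${\bf c}$ be uniform on $\Gamma^r$, let $\bm\xi\in\C^r$ and $z$ be standard, and let the three be independent. Let $0\le\alpha\le e^{B/2}$. If random variables $\bm\theta$ and $y$ satisfy
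\[
\|\bm\theta-\bm\xi\|_{L^2}\le\eta_0,\qquad\|y-\alpha r^{-1/2}{\bf c}^T\bm\theta-z\|_{L^2}\le\eta_0,
\]
then $I({\bf c};\bm\theta,y)\ge\log(1+\alpha^2)-\epsilon/4$.
\end{lemma}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

We fix constants in the following order. None depends on $M$, $K$ or $T$.
\begin{enumerate}
\item Take $r,\eta_0$ from Lemma \ref{le:qpsk} and put $\mu=\min\{B^{-1/2},\eta_0/(3N\sqrt r)\}$.
\item Take a quantizer $Q:\C\to\C$ with a finite number $q$ of values such that $\|Q(\xi)-\xi\|_{L^2}\le\mu e^{-B/2}/2$ for standard $\xi$.
\item Take an integer $L\ge8Nr(\log q)/\epsilon$, and put $d=r4^{GL}$ and $A=\sqrt{Be^B}$.
\end{enumerate}

Given ${\bf R}\in\mathcal R\cap[0,B]^G$, set
\[
a_{i,k}=\Big(\sqrt{(e^{R_{g(k)}}-1)/\rho_{i,k}}-1\Big)^+\ \ (k\in\mathcal K_i),\qquad a_{i,k}=0\ \ (k\notin\mathcal K_i),
\]
and $\alpha_{i,k}=\sqrt{\rho_{i,k}}(1+a_{i,k})$. Then $a_{i,k}\le A$, $\sum_ka_{i,k}^2\le M$, and
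\begin{equation}\label{eq:alpha}
\alpha_{i,k}^2\le e^B,\qquad\log(1+\alpha_{i(k),k}^2)\ge R_{g(k)} .
\end{equation}

The users send orthogonal pilots of length $\tau=\max\{K,\tau_0\}$ at full power. Let $\hat\h_{i,k}$ be the correlator output at BS $i$, normalized to be standard. These vectors are independent, and
\[
\h_{i,k}=\sqrt{1-e_{i,k}}\,\hat\h_{i,k}+\sqrt{e_{i,k}}\,\check\h_{i,k},\qquad e_{i,k}=(1+\tau\rho_{i,k}/B)^{-1},
\]
where $\check\h_{i,k}$ is standard and independent of the estimates. Note that $\rho_{i,k}e_{i,k}\le B/\tau$. In each block, BS $i$ applies Lemma \ref{le:beam} to its $K$ estimates and obtains $\bv_{i,j}(b)$ and $\xi_{i,k,j}(b)$. Since $1-\sqrt{1-e_{i,k}}\le\sqrt{e_{i,k}}$, the triangle inequality gives
\begin{equation}\label{eq:eff}
\big\|\sqrt{\rho_{i,k}}\,\h_{i,k}^H\bv_{i,j}-\alpha_{i,k}\xi_{i,k,j}\big\|_{L^2}\le(2+A)\sqrt{B/\tau_0}+\sqrt B\,\eta\le\mu/2
\end{equation}
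for suitable constants $\tau_0$ and $\eta$, provided $C$ is large.

\subsection{Block Matching and Beam Selection}
Index the $d$ beams by pairs $j=(p,{\bf C})$, where $p\in[r]$ and ${\bf C}\in\Gamma^{G\times L}$. The idea is to collect $L$ blocks over which the gain of beam $(p,{\bf C})$ to each user of a served group $g$ is proportional to row $g$ of ${\bf C}$, while its gain to each user of another cell is constant. A carrier on that beam then delivers each row to its group at full power.

\emph{Matching.} Consider a superblock of $n$ blocks, where $L$ divides $n$. Block $b$ has \emph{position} $l(b)\in[L]$, with $l(b)\equiv b\pmod L$. Put
\[
\varphi_{i,k,l}({\bf C})=C_{g(k),l}\ \ (k\in\mathcal K_i),\qquad\varphi_{i,k,l}({\bf C})=1\ \ (k\notin\mathcal K_i).
\]
The \emph{label} of block $b$ at BS $i$ is the $K\times d$ array with entries
\begin{equation}\label{eq:label}
\Lambda_{i,k,(p,{\bf C})}(b)=Q\big(\varphi_{i,k,l(b)}({\bf C})^*\,\xi_{i,k,(p,{\bf C})}(b)\big).
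\end{equation}
By circular symmetry, the labels at each BS are i.i.d.\ over $b$, with a law that does not depend on the position.

The \emph{rank} of block $b$ is the number of blocks $b'\le b$ with the same label and position. A \emph{frame} is the set of blocks with a given label and rank. It contains at most one block of each position, and the frame $F_i(b)$ of block $b$ is known causally at BS $i$. The number of nonempty frames with a given label is the largest of the $L$ counts of that label, one for each position. There are finitely many labels. By the law of large numbers, we can therefore fix $n$ so large that
\begin{equation}\label{eq:frames}
\E[\text{number of nonempty frames of BS }i]\le2n/L .
\end{equation}
Different BSs form their frames separately.

\emph{Transmission.} For each BS $i$, possible frame $F$, data symbol $t$ and $p\in[r]$, let ${\bf C}_i(F,t,p)$ be uniform on $\Gamma^{G\times L}$, independently of everything else. If BS $i$ serves group $g$, the $g$th rows of its matrices form the channel input $D_g$ of that group. The remaining rows are private randomness. BS $i$ sends
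\[
{\bf x}_i(b,t)=\frac1{\sqrt r}\sum_{p=1}^r\bv_{i,(p,{\bf C}_i(F,t,p))}(b),\qquad F=F_i(b).
\]
The beams are orthonormal, so $\|{\bf x}_i(b,t)\|=1$.

Let $\theta_{i,k}(F,t,p)$ be the entry of the label of $F$ for user $k$ and beam $(p,{\bf C}_i(F,t,p))$. It does not change over the blocks of the frame. The beams selected at any given $(b,t)$ are independent of all channels and labels. Hence \eqref{eq:eff}, \eqref{eq:label} and the choice of $Q$ show that the contribution of BS $i$ to $y_k(b,t)$ is
\begin{equation}\label{eq:contr}
\frac{\alpha_{i,k}}{\sqrt r}\sum_{p=1}^r\varphi_{i,k,l(b)}\big({\bf C}_i(F,t,p)\big)\,\theta_{i,k}(F,t,p),\qquad F=F_i(b),
\end{equation}
up to an error of $L^2$ norm at most $\sqrt r\mu$.

\subsection{Rate Analysis}
\begin{IEEEproof}[Proof of Theorem \ref{th:inner}]
Fix a user $k$, and write $g=g(k)$ and $T'=T-\tau$. Call BS $i$ \emph{strong} if $\rho_{i,k}\ge\mu^2$. The serving BS is strong. Let $S$ be the labels of the strong BSs over the superblock, and suppose for now that the user knows $S$. Let $Y$ be its received sequence.

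Let $\Theta$ list the values $\theta_{i,k}(F,t,p)$ over all strong BSs, nonempty frames, $t$ and $p$. By \eqref{eq:frames} and the choice of $L$,
\begin{equation}\label{eq:theta}
\mathsf H(\Theta\,|\,S)\le N(2n/L)T'r\log q\le nT'\epsilon/4 .
\end{equation}

For each $(b,t)$, let $F$ be the frame of $b$ at the serving BS. Let ${\bf c}_{b,t}\in\Gamma^r$ collect the $(g,l(b))$ entries of ${\bf C}_{i(k)}(F,t,p)$, $p\in[r]$, and let $\bm\theta_{b,t}$ collect the values $\theta_{i(k),k}(F,t,p)$. Given $S$, different pairs $(b,t)$ use different entries of $D_g$. The vectors ${\bf c}_{b,t}$ are therefore i.i.d.\ uniform and independent of $S$. By \eqref{eq:label}, $\bm\theta_{b,t}$ is the quantization of a standard vector that is independent of ${\bf c}_{b,t}$. The $L^2$ quantization error is at most $\sqrt r\mu\le\eta_0$.

For a strong interfering BS the phases in \eqref{eq:contr} equal one, so \eqref{eq:contr} is a function of $(S,\Theta)$. Subtract these terms from $y_k(b,t)$ and call the result $y'_{b,t}$. For a BS that is not strong, \eqref{eq:contr} has $L^2$ norm at most $2\sqrt r\mu$. Thus
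\[
\big\|y'_{b,t}-\alpha_{i(k),k}r^{-1/2}{\bf c}_{b,t}^T\bm\theta_{b,t}-z_k(b,t)\big\|_{L^2}\le3N\sqrt r\mu\le\eta_0 .
\]
Mutual information is superadditive for independent inputs. With Lemma \ref{le:qpsk}, \eqref{eq:alpha} and \eqref{eq:theta}, this gives
\begin{align}
I(D_g;Y,S)&\ge I(D_g;Y,\Theta\,|\,S)-\mathsf H(\Theta\,|\,S)\nonumber\\
&\ge\sum_{b,t}I({\bf c}_{b,t};\bm\theta_{b,t},y'_{b,t})-nT'\epsilon/4\ \ge\ nT'(R_g-\epsilon/2).\label{eq:rate}
\end{align}
Now code over many superblocks, with an independent uniform random codebook for each group. Averaged over the other codebooks, the channel from $D_g$ to $(Y,S)$ is memoryless. There are finitely many users, so by \eqref{eq:rate} all of them decode reliably at any rates below $(T'/T)(R_g-\epsilon/2)$.

It remains to deliver the labels. After the data, the BSs take turns broadcasting them by on--off keying on one antenna. Let $\kappa_0=I(x;\mu hx+z)>0$, where $x$ is uniform on $\{0,1\}$ and $h,z$ are standard, all independent. A user for which the BS is strong can degrade each of its outputs to this channel. By superadditivity, a block then carries at least $T'\kappa_0\ge T\kappa_0/2$ nats to every such user, without CSI. A label takes at most $Kd\log q$ nats. So it suffices to add
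\[
\omega=\frac{4NKd\log q}{\kappa_0T}\le\frac{4Nd\log q}{\kappa_0C}
\]
blocks per data block. Also $\tau/T\le\tau_0/C$. Group $g$ obtains the rate $(1-\tau/T)(R_g-\epsilon/2)^+/(1+\omega)$. Since $R_g\le B$, this is at least $(R_g-\epsilon)^+$ for large $C$.
\end{IEEEproof}

\emph{Remark 2}: The scheme establishes a limit and is not meant for implementation. The constant $C$ is exponential in $GL$, and the matching takes a number of blocks that is exponential in $K$.

\section{Collapse of the Capacity Region for Very Large Groups}
The scheme spends on the order of $K$ symbols per block on pilots and labels. One might hope that free CSI and a better code would remove the condition $K\ll T$. The next theorem rules this out once $K\gg M+T$.

\begin{theorem}\label{th:collapse}
There is a constant $c_*=c_*(N,B)$ such that the following holds for all $M,T,K,G$, all $\rho_{i,k}\le B$ and all $\epsilon\in(0,1)$. If ${\bf R}\in\mathcal C_{\rm per}$, then one can remove at most $c_*\epsilon^{-5}(M+T)$ users so that $({\bf R}-\epsilon)^+$ lies in the region $\mathcal C_0$ of the remaining network.
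\end{theorem}

A group left without users imposes no constraint. The proof rests on the next lemma. It says that a typical user's observation can be moved slightly so as to have the law it would have if the transmitter had never seen that user's channel.

\begin{lemma}\label{le:dec}
Let $\h_k\in\C^{mM}$, $k\in\mathcal S$, be independent standard vectors, with $|\mathcal S|\ge M$, and let $W$ be independent of them. Let $\X$ be a random block-diagonal matrix with $m$ blocks of size $M\times T$, each with squared Frobenius norm at most $T$. It may depend arbitrarily on $W$ and the $\h_k$. Let $\f\in\C^{mM}$ and $\bm\zeta\in\C^{mT}$ be standard and independent of everything else.

For every $\delta\in(0,1)$ there is a matrix $\hat\X$ with $\|\hat\X\|_F^2\le mT$, generated from $\X$ and fresh randomness, and there are vectors $\tilde\h_k$, such that
\begin{gather}
\E\|\X-\hat\X\|_F^2+\frac1{|\mathcal S|}\sum_k\E\|(\X-\hat\X)^H\h_k\|^2\le c_0\delta^2mT,\label{eq:d1}\\
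(W,\tilde\h_k,\hat\X^H\tilde\h_k+\delta\bm\zeta)\ \text{ has the law of }\ (W,\f,\hat\X^H\f+\delta\bm\zeta),\label{eq:d2}\\
\sum_k\Big[I(\h_k;W,\hat\X)+\E\|\tilde\h_k-\h_k\|^2+\E\|\hat\X^H(\tilde\h_k-\h_k)\|^2\Big]\le c_0\delta^{-3}(M+T)mT.\label{eq:d3}
\end{gather}
Here $c_0$ is an absolute constant.
\end{lemma}
\begin{IEEEproof}
See Appendix D.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:collapse}]
Fix a code over $n$ blocks. Let $W$ be the list of all messages and put $m=nN$. Place the $M\times T$ input matrices of all BSs and blocks on the diagonal of $\X$, and stack the channels of user $k$ into $\h_k$. The conjugated output of user $k$ is
\[
\y_k={\bf L}_k\X^H\h_k+\z_k\in\C^{nT},
\]
where the deterministic map ${\bf L}_k$ adds the $N$ contributions with weights $\sqrt{\rho_{i,k}}$. Hence $\|{\bf L}_k\|^2\le NB$. Put $\y_k^0={\bf L}_k\X^H\f+\z_k$ and define the advantage of user $k$ as
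\[
\Delta_k=\frac{I(W_{g(k)};\y_k,\h_k)-I(W_{g(k)};\y_k^0,\f)}{nT}.
\]
Below, $c\ge1$ denotes constants that depend only on $N$ and $B$. We claim that every set $\mathcal S$ of at least $M$ users satisfies
\begin{equation}\label{eq:avg}
\frac1{|\mathcal S|}\sum_{k\in\mathcal S}\Delta_k\le c\Big(\delta+\delta^{-4}\frac{M+T}{|\mathcal S|}\Big),\qquad0<\delta<1.
\end{equation}

Let $\bm\nu$ and $\bm\nu'$ denote fresh $\mathcal{CN}({\bf0},\delta\I)$ noises. For arbitrary $(U,J,\bu,\bv)$, and standard $\z\in\C^{nT}$ independent of them,
\begin{align}
I(U;\bu+\bm\nu,J)&\le I(U;\bv,J)+\E\|\bu-\bv\|^2/\delta,\label{eq:move}\\
I(U;\bu+\z,J)&\le I(U;\bu+\z+\bm\nu,J)+\delta nT.\label{eq:noise}
\end{align}
In \eqref{eq:move} the difference of the two mutual informations is at most $I(U;\bu-\bv+\bm\nu\,|\,\bv,J)$, so \eqref{eq:gauss} applies. In \eqref{eq:noise} it is at most $\mathsf h(\bm\nu)-\mathsf h(\bm\nu\,|\,\z+\bm\nu)=nT\log(1+\delta)$.

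Apply Lemma \ref{le:dec}. Let $e_k=\E\|(\X-\hat\X)^H\h_k\|^2$ and let $d_k$ be the $k$th bracket in \eqref{eq:d3}. Write $U=W_{g(k)}$ and
\[
\hat\y_k={\bf L}_k\hat\X^H\h_k+\z_k,\qquad\tilde\y_k={\bf L}_k(\hat\X^H\tilde\h_k+\delta\bm\zeta)+\z_k .
\]
Using \eqref{eq:noise}, then \eqref{eq:move}, then \eqref{eq:noise} again, we get
\begin{equation}\label{eq:s1}
I(U;\y_k,\h_k)\le I(U;\hat\y_k+\bm\nu,\h_k)+2\delta nT+ce_k/\delta .
\end{equation}

Next replace the user's knowledge of $\h_k$ by $\h_k+\bm\nu'$. By the chain rule, the loss is at most
\[
I(W,\hat\X;\h_k\,|\,\h_k+\bm\nu')+I(\hat\y_k+\bm\nu;\h_k\,|\,\h_k+\bm\nu',W,\hat\X).
\]
The first term is at most $I(W,\hat\X;\h_k)$, because $\bm\nu'$ is independent noise. In the second, subtracting the known vector ${\bf L}_k\hat\X^H(\h_k+\bm\nu')$ leaves $\z_k+\bm\nu-{\bf L}_k\hat\X^H\bm\nu'$. By \eqref{eq:gauss} this term is at most $\E\|{\bf L}_k\hat\X^H\bm\nu'\|^2\le NB\delta mT$. Therefore
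\begin{equation}\label{eq:s2}
I(U;\hat\y_k+\bm\nu,\h_k)\le I(U;\hat\y_k+\bm\nu,\h_k+\bm\nu')+d_k+c\delta nT .
\end{equation}

Now apply \eqref{eq:move} to the stacked vectors $(\hat\y_k,\h_k)$ and $(\tilde\y_k,\tilde\h_k)$:
\begin{equation}\label{eq:s3}
I(U;\hat\y_k+\bm\nu,\h_k+\bm\nu')\le I(U;\tilde\y_k,\tilde\h_k)+c(d_k+\delta^2nT)/\delta .
\end{equation}
Finally, use \eqref{eq:d2}, followed by \eqref{eq:noise}, \eqref{eq:move} and \eqref{eq:d1}:
\begin{equation}\label{eq:s4}
I(U;\tilde\y_k,\tilde\h_k)=I\big(U;{\bf L}_k(\hat\X^H\f+\delta\bm\zeta)+\z_k,\f\big)\le I(U;\y_k^0,\f)+c\delta nT .
\end{equation}
Add \eqref{eq:s1}--\eqref{eq:s4}, average over $k$, and use \eqref{eq:d1} and \eqref{eq:d3}. This proves \eqref{eq:avg}.

Take $\delta=\epsilon/(2c)$ in \eqref{eq:avg}. It follows that at most $(2c/\epsilon)^5(M+T)$ users have $\Delta_k>\epsilon$. Given a reliable sequence of codes, pass to a subsequence along which this set of users is constant, and remove them. By Fano's inequality, each remaining user has
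\[
I(W_{g(k)};\y_k^0,\f)\ge nT\big(R_{g(k)}-\epsilon-o(1)\big).
\]

Let the BSs run the code on a fictitious channel realization, independent of the true one. User $k$ then observes a copy of $(\y_k^0,\f)$. Repeat this with fresh fictitious channels, using $W_g$ as the input letter of an outer random code for group $g$. This achieves $({\bf R}-\epsilon-o(1))^+$ without CSI at the BSs. Fixing a good realization of the fictitious channels and codebooks removes the shared randomness and preserves \eqref{eq:power}. Boundary points of $\mathcal C_{\rm per}$ follow by closure, as there are finitely many sets of users.
\end{IEEEproof}

\begin{corollary}\label{co}
Suppose that $\rho_{i,k}\le B$ depends on $k$ only through $g(k)$, and that every group has more than $c_*\epsilon^{-5}(M+T)$ users. Then $({\bf R}-\epsilon)^+\in\mathcal C_0$ for every ${\bf R}\in\mathcal C_{\rm per}$. In particular:
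\begin{enumerate}
\item If $N=1$, then $({\bf R}-\epsilon)^+$ lies in the capacity region of the scalar Gaussian broadcast channel with the same SNRs \cite{Bergmans}.
\item If all SNRs equal $\rho$, then $\sum_gR_g\le\log(1+N\rho)+G\epsilon$.
\end{enumerate}
Up to the $\epsilon$ terms, both bounds are attained as $M\to\infty$.
\end{corollary}
\begin{IEEEproof}
Each group keeps a user after the removal. Without CSI at the BSs, the users of a group are statistically identical, so the removed users can decode as well.

For 1), all users may be given the same fading vector $\h$, since only marginal laws matter. The code is then a code for the scalar channel with common randomness and input $\h^H{\bf x}$, whose average power is at most one. For 2), any one user can decode all messages, and its mean received signal power is at most $N\rho$.

Isotropic Gaussian inputs attain the bounds in the limit because $\|\h\|^2/M\to1$. They are used with superposition coding in 1) and with joint decoding in 2).
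\end{IEEEproof}

\emph{Remark 3}: The order $M+T$ in Theorem \ref{th:collapse} is optimal for large $M$. Take one cell with two equal groups and $\rho=1$. Both groups can get nearly $\log2$ if $K\le T/C$, by Theorem \ref{th:inner}. They can also do so by zero forcing if $K\le M/C$ with $C$ large. In $\mathcal C_0$ the sum rate is at most $\log2$ unless a whole group is removed.

\section{Numerical Examples}
We evaluate the limits above when all links have the same SNR $\rho$, all groups have the same size, and all cells have the same number of groups.

First take $N=7$ cells, one group of $M$ users per cell, and $\rho=10$ dB. With the beamformer of \cite{XTW}, the mean signal power at a user tends to $20$, against a mean interference-plus-noise power of $61$. By \eqref{eq:sym}, as $M\to\infty$ and $T/K\to\infty$ the capacity tends to that of a Gaussian channel with SNR $40$. This is $5.36$ bits per symbol in every cell.

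Table \ref{tab} gives the limiting sum capacity with perfect CSI when $M\to\infty$ and $K/M\to\infty$. It equals $G\log_2(1+\rho)$ if $K/T\to0$, by Theorems \ref{th:outer} and \ref{th:inner}. It equals $\log_2(1+N\rho)$ if $K/T\to\infty$, by Corollary \ref{co}.

\begin{table}[h]
\caption{Limiting sum capacity in bits per symbol}\label{tab}
\centering
\begin{tabular}{ccc|cc}
$N$&$G$&$\rho$&$K/T\to0$&$K/T\to\infty$\\\hline
1&4&0 dB&4.00&1.00\\
1&4&10 dB&13.84&3.46\\
7&7&10 dB&24.22&6.15\\
7&28&10 dB&96.86&6.15
\end{tabular}
\end{table}

\section{Conclusions}
For large arrays and $K\ll T$, the ergodic capacity region of the noncooperative multicast network is given by \eqref{eq:region} at every load, and neither intercell nor intergroup interference reduces it. For groups much larger than $M+T$, even perfect CSI at the BSs gives no appreciable gain. Three cases remain unresolved: $K$ comparable to $T$, $T\ll K$ with $K$ comparable to $M$, and coding within a single fading block.

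\appendices
\section{Proof of Lemma \ref{le:eig}}
Discard the indices with $q_k=0$. Let $w_{k,j}$, $k\in[K]$, $j\in[M]$, be independent exponential variables with means $q_k$. By \cite[Theorem 1.1]{DW}, whose fixed-size case is due to Borodin and P\'ech\'e, the eigenvalue in the lemma has the same law as
\[
Z=\max_\pi\sum_{(k,j)\in\pi}w_{k,j},
\]
where $\pi$ ranges over the up-right lattice paths from $(1,1)$ to $(K,M)$.

We bound $Z$ by the stationary construction of \cite{BCS}. Put $Z_{0,0}=0$. Let the boundary increments $Z_{0,j}-Z_{0,j-1}$ be exponential with rate $1$, and $Z_{k,0}-Z_{k-1,0}$ exponential with rate $1/q_k-1$, independently of each other and of the $w_{k,j}$. Define
\[
Z_{k,j}=w_{k,j}+\max\{Z_{k-1,j},Z_{k,j-1}\}.
\]
Then $Z\le Z_{K,M}$.

At $(k,j)$, the incoming increments $X=Z_{k-1,j}-Z_{k-1,j-1}$ and $Y=Z_{k,j-1}-Z_{k-1,j-1}$ produce the outgoing increments $w_{k,j}+(X-Y)^+$ and $w_{k,j}+(Y-X)^+$. If $X,Y$ are independent exponentials with rates $1$ and $1/q_k-1$, then $\min\{X,Y\}$ has the law of $w_{k,j}$ and is independent of $X-Y$. So the outgoing pair has the law of $(X,Y)$.

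By induction over the lattice cells, the increments along any down-right path are independent and have the boundary laws. Hence $\E Z_{K,M}=\sum_kq_k/(1-q_k)+M$. The last assertion of the lemma is the case $q_k=1/2$.

\section{Proof of Lemma \ref{le:beam}}
We use a weighted Lanczos recursion and analyze it by Gaussian conditioning \cite{Bolthausen}. Related iterations shape Gaussian projections in \cite{MZ}. Here the estimate must hold for every user, uniformly in $K$.

Append independent dummy rows until $\sum_ka_k^2=M$, and put ${\bf A}={\rm diag}(a_k)$. Its rank is at least $M/A^2$. Fix an integer $\ell\ge8A^2/\eta^2$. All $o(1)$ terms below refer to $M\to\infty$ and are uniform in $K$, $k$ and $(a_k)$.

We construct orthonormal sequences $\w_t\in\C^M$ and $\bu_t\in\C^K$. Let ${\bf P}_t$ and ${\bf Q}_t$ be the projections onto the spans of their first $t$ terms, respectively. Start from a fixed unit vector $\w_1$. For $t=1,\dots,d\ell$, draw a fresh standard $\bm\zeta_t\in\C^K$ and set
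\begin{align*}
\z_t&=(\I-{\bf Q}_{t-1}){\bf H}\w_t+{\bf Q}_{t-1}\bm\zeta_t,&
\bu_t&=\frac{(\I-{\bf Q}_{t-1}){\bf A}\z_t}{\|(\I-{\bf Q}_{t-1}){\bf A}\z_t\|},\\
{\bf r}_t&=(\I-{\bf P}_t){\bf H}^H\bu_t,&
\w_{t+1}&={\bf r}_t/\|{\bf r}_t\| .
\end{align*}

Condition on ${\bf H}\w_s$, ${\bf H}^H\bu_s$ and $\bm\zeta_s$ for $s<t$. By induction, $(\I-{\bf Q}_{t-1}){\bf H}(\I-{\bf P}_{t-1})$ is then a standard matrix between the two orthogonal complements. Indeed, each step reveals one column and then one row of it, in directions that are already determined. It follows that $\z_1,\z_2,\dots$ are independent standard vectors. It also follows that, given the variables preceding it, ${\bf r}_t$ is standard in a space of dimension $M-t$. So $\|{\bf r}_t\|$ is independent of $\bu_t$, and $\|{\bf r}_t\|/\sqrt M\to1$ in $L^2$.

Since ${\bf H}^H\bu_s$ lies in the span of $\w_1,\dots,\w_{s+1}$, we have ${\bf Q}_{t-1}{\bf H}\w_t=\|{\bf r}_{t-1}\|\bu_{t-1}$. Therefore
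\begin{equation}\label{eq:lan}
{\bf H}\w_t=\z_t-{\bf Q}_{t-1}\z_t+\|{\bf r}_{t-1}\|\bu_{t-1},
\end{equation}
where the last term is absent for $t=1$.

Write the QR factorization $M^{-1/2}{\bf A}[\z_1,\dots,\z_{d\ell}]=[\bu_1,\dots,\bu_{d\ell}]\,{\bf S}$. The matrix ${\bf S}^H{\bf S}$ has mean $\I$. Its entries are weighted sums of independent subexponential variables, with weights $a_k^2/M\le A^2/M$ that sum to one. By Bernstein's inequality, all entries are within $M^{-1/4}$ of their means outside an event of probability $o(1/M)$.

Off that event, ${\bf S}^{-1}=\I+o(1)$ by continuity of the Cholesky factor. On it, we use $|u_{t,k}|\le1$. This gives
\[
\|\sqrt M\,u_{t,k}-a_kz_{t,k}\|_{L^2}=o(1).
\]
In particular $\E|({\bf Q}_{t-1}\z_t)_k|^2=\sum_{s<t}\E|u_{s,k}|^2=o(1)$. With $\z_0={\bf0}$, \eqref{eq:lan} becomes
\[
\h_k^H\w_t=z_{t,k}+a_kz_{t-1,k}+o(1)\quad\text{in }L^2 .
\]

Put $\bv_j=\ell^{-1/2}\sum_t\w_t$ and $\xi_{k,j}=\ell^{-1/2}\sum_tz_{t,k}$, with both sums over $(j-1)\ell<t\le j\ell$. The $\bv_j$ are orthonormal, the matrix $(\xi_{k,j})$ is standard, and
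\[
\h_k^H\bv_j-(1+a_k)\xi_{k,j}=a_k\ell^{-1/2}\big(z_{(j-1)\ell,k}-z_{j\ell,k}\big)+o(1).
\]
The $L^2$ norm of the right side is at most $\eta/2+o(1)$.

\section{Proof of Lemma \ref{le:qpsk}}
We use the lower semicontinuity of mutual information under weak convergence of the joint law. Put
\[
J_r(\alpha)=I({\bf c};\bm\xi,\alpha r^{-1/2}{\bf c}^T\bm\xi+z).
\]
For almost every standard sequence $\xi_1,\xi_2,\dots$, we have $r^{-1}\sum_{p\le r}|\xi_p|^2\to1$ and $r^{-1}\max_{p\le r}|\xi_p|^2\to0$. Also $\E c_p=\E c_p^2=0$ and $|c_p|=1$. By Lindeberg's theorem, the law of $r^{-1/2}{\bf c}^T\bm\xi$ given $\bm\xi$ tends to $\mathcal{CN}(0,1)$.

Semicontinuity and Fatou's lemma give $\liminf_rJ_r(\alpha_r)\ge\log(1+\alpha^2)$ whenever $\alpha_r\to\alpha$. By compactness, some $r$ satisfies $J_r(\alpha)\ge\log(1+\alpha^2)-\epsilon/8$ on all of $[0,e^{B/2}]$.

Fix this $r$, and suppose that no $\eta_0$ works. Take counterexamples with $\eta_0\to0$ along which $\alpha$ converges. Then $({\bf c},\bm\theta,y)$ converges in law to the triple that defines $J_r$ at the limiting $\alpha$. This contradicts semicontinuity.

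\section{Proof of Lemma \ref{le:dec}}
A block of $\X$ has $MT$ entries, so it may depend on the channels of far more than $M+T$ users. However, its strong singular directions are few, and its weak ones have little effect on the output. We therefore treat the singular values one scale at a time.

\emph{Step 1: Rounding.} Write one block as $\sum_{j\le p}\sigma_j\bu_j\w_j^H$, with $p=\min\{M,T\}$ and decreasing singular values. Put
\[
\hat\sigma_j^2=\delta^2\lfloor\sigma_j^2/\delta^2\rfloor,\qquad\bu_j'=\bu_j+\delta M^{-1/2}{\bf n}_j,\qquad\w_j'=\w_j+\delta T^{-1/2}{\bf n}_j',
\]
with fresh standard vectors ${\bf n}_j,{\bf n}_j'$. Apply Gram--Schmidt, in order, to $(\bu_j')$ and to $(\w_j')$, obtaining $(\hat\bu_j)$ and $(\hat\w_j)$. The corresponding block of $\hat\X$ is $\sum_j\hat\sigma_j\hat\bu_j\hat\w_j^H$.

Let $\chi=\delta M^{-1/2}\|[{\bf n}_1,\dots,{\bf n}_p]\|$. By Lemma \ref{le:eig}, $\E\chi^2\le4\delta^2$. We claim that $\|\hat\bu_j-\bu_j\|\le6\chi$, which is trivial if $\chi>1/2$. Otherwise, any $\bv=\sum_{j'<j}c_{j'}\bu'_{j'}$ has $\|\bv\|\ge(1-\chi)\|{\bf c}\|$ and $|\bu_j^H\bv|\le\chi\|{\bf c}\|$. So the projection of $\bu_j$ onto the span of the earlier vectors has norm at most $2\chi$. The unnormalized Gram--Schmidt vector is thus within $3\chi$ of $\bu_j$, and normalizing at most doubles this distance.

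The same argument applies to $\hat\w_j$, and $\sum_j(\sigma_j-\hat\sigma_j)^2\le\delta^2T$. Change the three factors of the singular value decomposition one at a time. Given $(W,\X,(\h_k))$, the mean squared Frobenius error in each block is then $O(\delta^2T)$. By Lemma \ref{le:eig}, the $|\mathcal S|\times M$ channel matrix of a block has mean squared operator norm at most $4|\mathcal S|$. This proves \eqref{eq:d1}.

\emph{Step 2: Levels.} From now on $j$ ranges over the singular triples of all blocks, embedded in $\C^{mM}$ and $\C^{mT}$. Put $t_s=2^{1-s}T$, and let $s_*$ be the first $s\ge1$ with $t_s<\delta^2$. Then $t_{s_*}\ge\delta^2/2$. Index $j$ has \emph{level} $s$ if $t_s/2<\hat\sigma_j^2\le t_s$. Every index with $\hat\sigma_j>0$ has a level, and that level is less than $s_*$.

For $0\le s\le s_*$, let $m_s$ be the number of indices of level at most $s$. Let $\mathcal D_s$ consist of $W$, all the $\hat\sigma_j$, and the pairs $(\hat\bu_j,\hat\w_j)$ of level at most $s$. For $s<s_*$ let $\bm\Pi_s$ project onto the span of these $\hat\bu_j$, and put $\bm\Pi_{s_*}=\I$. Then $\bm\Pi_0={\bf0}$, and both $\bm\Pi_s$ and $\hat\X^H\bm\Pi_s$ are functions of $\mathcal D_s$. Summing geometric series gives
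\begin{equation}\label{eq:geo}
\sum_{s=1}^{s_*}t_s\le2T,\qquad\sum_{s=1}^{s_*}t_sm_s\le4\sum_j\hat\sigma_j^2\le4mT .
\end{equation}

\emph{Step 3: Information at each level.} Define
\[
\Omega_s=\big(\mathcal D_s,\ (\I-\bm\Pi_s)\f,\ \hat\X^H(\I-\bm\Pi_s)\f+\delta\bm\zeta\big),\qquad I_{k,s}=I(\h_k;\Omega_s).
\]
The weak directions of $\hat\X$ enter $\Omega_s$ only through one noisy output vector, which is the same for all users. As the $\h_k$ are independent, $\sum_kI_{k,s}\le I((\h_k)_k;\Omega_s)$. We bound this by the chain rule, with $\kappa=1+\log(1+\delta^{-2})\le3/\delta$.
\begin{itemize}
\item The pair $(W,\f)$ is independent of the channels and contributes nothing.
\item In each block, the numbers $\hat\sigma_j^2/\delta^2$ are at most $T$ nonnegative integers with sum at most $T/\delta^2$. There are at most $\binom{T+\lfloor T/\delta^2\rfloor}{T}\le e^{\kappa T}$ such lists. The $\hat\sigma_j$ thus contribute at most $\kappa mT$.
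\item Given the $\hat\sigma_j$, the indices of level at most $s$ form a known initial segment in each block. Their pairs $(\bu_j',\w_j')$ determine the rest of $\mathcal D_s$. By \eqref{eq:gauss} they contribute at most $\kappa(M+T)\E m_s$.
\item By \eqref{eq:gauss}, the last component of $\Omega_s$ contributes at most $\kappa mT$.
\end{itemize}
Combining these bounds with \eqref{eq:geo} gives
\begin{equation}\label{eq:info}
\sum_{s=1}^{s_*}t_s\sum_kI_{k,s}\le8\kappa(M+T)mT .
\end{equation}

\emph{Step 4: Transport at one level.} Fix $k$ and put
\[
\h^{(s)}=\bm\Pi_s\h_k+(\I-\bm\Pi_s)\f,\qquad V_s(\bu)=(\mathcal D_s,\ \bu,\ \hat\X^H\bu+\delta\bm\zeta).
\]
Thus $\h^{(s_*)}=\h_k$ and $\h^{(0)}=\f$. For $s\ge1$ let $\mathcal E_s$ be the range of $\bm\Pi_s-\bm\Pi_{s-1}$, and let ${\bf a}$ be the projection of $\h_k$ onto $\mathcal E_s$.

Condition on $(\Omega_s,\bm\Pi_{s-1}\h_k)$. By the chain rule for relative entropy, the conditional law of ${\bf a}$ has expected divergence at most $I_{k,s}$ from the standard law on $\mathcal E_s$. By \eqref{eq:tal}, there is a conditionally standard $\tilde{\bf a}\in\mathcal E_s$ such that ${\bf d}_s=\tilde{\bf a}-{\bf a}$ satisfies $\E\|{\bf d}_s\|^2\le I_{k,s}$.

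Under the same conditioning, the projection of $\f$ onto $\mathcal E_s$ is also standard. Now $V_s(\h^{(s)}+{\bf d}_s)$ is a function of $(\Omega_s,\bm\Pi_{s-1}\h_k,\tilde{\bf a})$. The same function gives $V_s(\h^{(s-1)})$ when $\tilde{\bf a}$ is replaced by that projection. Hence
\begin{equation}\label{eq:law}
V_s(\h^{(s)}+{\bf d}_s)\ \text{ has the law of }\ V_s(\h^{(s-1)}).
\end{equation}

\emph{Step 5: Joining the levels.} Start from ${\bf g}_{s_*}=\h_k$. For $s=s_*,\dots,1$, draw ${\bf d}_s'$ from the conditional law of ${\bf d}_s$ given $V_s(\h^{(s)})$, evaluated at $V_s({\bf g}_s)$. Then put ${\bf g}_{s-1}={\bf g}_s+{\bf d}_s'$.

The variable $V_{s-1}(\bu+{\bf d})$ is a function of $(V_s(\bu),{\bf d})$. So \eqref{eq:law} and downward induction show that $V_s({\bf g}_s)$ has the law of $V_s(\h^{(s)})$ for every $s$. For $\tilde\h_k={\bf g}_0$ this gives \eqref{eq:d2}. It also shows that ${\bf d}_s'\in\mathcal E_s$ and $\E\|{\bf d}_s'\|^2\le I_{k,s}$.

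The spaces $\mathcal E_s$ are mutually orthogonal, and so are their images under $\hat\X^H$. Therefore
\[
\E\|\tilde\h_k-\h_k\|^2\le\sum_sI_{k,s},\qquad\E\|\hat\X^H(\tilde\h_k-\h_k)\|^2\le\sum_st_sI_{k,s}.
\]
Also $I(\h_k;W,\hat\X)\le I_{k,s_*}$, because $\mathcal D_{s_*}$ determines $(W,\hat\X)$. Since $2+t_s\le5\delta^{-2}t_s$ for $s\le s_*$, the bound \eqref{eq:d3} follows from \eqref{eq:info}.

\end{document}
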